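\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Cofinal Extensions]{A Short Proof of the Diversity of \\ Minimal Cofinal Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\into{\longrightarrow}
\def\pa{{\sf PA}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\UU}{{\mathcal U}}
\DeclareMathOperator{\gcis}{GCIS}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\cod}{Cod}
\DeclareMathOperator{\Def}{Def}

\begin{document}

\begin{abstract}
Schmerl proved that the minimal cofinal extensions $\NN$ of a countable nonstandard model $\MM$ of Peano Arithmetic yield $2^{\aleph_0}$ theories of pairs $(\NN,M)$, even if a given exponentially closed cut and its coded subsets must be preserved. We derive his theorem, in its full uniform version, from one Ramsey lemma for pairs and a counting argument.
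\end{abstract}

\maketitle

Throughout, $\MM$ and $\NN$ are models of Peano Arithmetic (\pa) with domains $M$ and $N$, and $\Def(\MM)$ consists of the subsets of $M$ that are definable with parameters. A {\em cut} of $\MM$ is a nonempty proper initial segment $J$ that is closed under successor. It is {\em exponentially closed} if it is also closed under $a \mapsto 2^a$. We write $\cod(\MM/J)$ for $\{D \cap J : D \in \Def(\MM)\}$.

Let $\MM \prec \NN$, where $\prec$ always indicates a proper elementary extension. The extension is {\em minimal} if no $\KK$ satisfies $\MM \prec \KK \prec \NN$. The largest initial segment of $\NN$ included in $M$ is denoted by $\gcis(\MM,\NN)$. We say that $\NN$ {\em fills} a cut $J$ of $\MM$ if some element of $N$ lies strictly above all of $J$ and strictly below all of $M \backslash J$. The language ${\mathcal L}^*$ of the pair $(\NN,M)$ is that of \pa\ together with a unary predicate for $M$.

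Kossak and Schmerl showed that these invariants leave the theory of the pair far from determined.

\bigskip

{\sc Theorem} A: (\cite[Theorem 7.1 and page 285]{ks}) {\em Let $J$ be an exponentially closed cut of a countable $\MM$. Then $2^{\aleph_0}$ theories of pairs $(\NN,M)$ arise from cofinal extensions $\NN \succ \MM$ that have exactly one model $\KK$ with $\MM \prec \KK \prec \NN$, do not fill $J$, and satisfy $\gcis(\MM,\NN) = J$ and $\cod(\NN/J) = \cod(\MM/J)$.}

\bigskip

They asked \cite[Question 7.5]{ks} whether minimal extensions can do the same. Schmerl answered with the following stronger statement.

\bigskip

{\sc Theorem} B: (\cite[Theorem B]{s}) {\em A single ${\mathcal L}^*$-formula $\varphi(x)$ has the following property. For every countable $\MM$, every exponentially closed cut $J$ of $\MM$ and every $I \subseteq \omega$, there is a minimal cofinal extension $\NN \succ \MM$ such that$:$
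\begin{itemize}
\item[(1)] $\gcis(\MM,\NN) = J$, $\cod(\NN/J) = \cod(\MM/J)$ and $\NN$ does not fill~$J;$
\item[(2)] $\varphi(x)$ defines $I$ in $(\NN,M)$.
\end{itemize}}

\bigskip

Different sets $I$ give different theories, as the sentences $\varphi(n)$ show.

This note gives a short, self-contained proof of Theorem~B. The main difficulty is that $\varphi(x)$ has no parameters, so $I$ must be stored in a way that survives every change of generator of $\NN$ over $\MM$. We build $\NN$ from finite trees of sequences, arranging that each coloring of pairs reduces to a function of the level $\Delta$ at which the pair splits. We also arrange that the relevant levels are incompressible numbers. Then no coloring with this property of $\Delta$ can take values of a smaller order of magnitude. The order of magnitude of $\Delta$ is therefore an invariant of $(\NN,M)$, and we write $I$ into its binary digits.

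Section~1 fixes notation and compares the proof with earlier work. The incompressible numbers are chosen in \S2, and the Ramsey lemma is proved in \S3. The extension and the formula are produced in \S4.

\bigskip

\section{Preliminaries}

\subsection{Notation} A number $n$ is identified with $[0,n)$, and $[X]^2$ is the set of two-element subsets of $X$. The set of positions of the $1$'s in the binary expansion of $a$ is $\Bin(a)$. The {\em $\MM$-finite} sets are the sets $\Bin(a)$ for $a \in M$, and we identify finite objects with their codes. A {\em coded function} is an $\MM$-finite function, made total by giving it the value $0$ off its domain. A {\em coloring} is a coded function whose domain consists of two-element sets. Quantifiers over these objects are thus quantifiers over $M$.

Suppose that $\NN$ is a cofinal extension of $\MM$ and $c \in N \backslash M$. A property of pairs holds {\em $c$-almost everywhere} ($c$-a.e.) if it holds throughout $[X]^2$ for some $\MM$-finite $X$ with $\NN \models c \in X$. Such sets $X$ exist, are closed under finite intersections, and have at least two elements. Hence, finitely many properties that each hold $c$-a.e.\ hold simultaneously $c$-a.e., and a property and its negation cannot both hold $c$-a.e.

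Apart from coding, we need only compactness, definable Skolem functions and overspill: a set in $\Def(\MM)$ that includes a cut $J$ has an element outside $J$. See \cite{ksbook} for these.

\subsection{Earlier Work} The framework is Schmerl's \cite{s}. He generates $\NN$ from a decreasing sequence of trees whose widths lie above $J$ and whose sets of levels determine an ultrafilter on the standard system of $\MM$. Our Lemma~3.2 is his Lemma~3.3. To recover $I$, he shows that the Rudin-Keisler class of the ultrafilter is an invariant of $(\NN,M)$. He then codes $I$ into the order type of the finitely generated interstructures of an auxiliary extension, which he obtains from lattice representations.

The recovery of $I$ is where our proof differs. It needs no auxiliary extension, no lattices, no Rudin-Keisler order and no separate definition of $\omega$. One lemma about pairs also replaces the canonical partition lemmas of \cite[\S3]{s}. Without its bound, that lemma (Corollary~3.4) follows from Nguyen Van Th\'e's Ramsey theorem for convexly ordered ultrametric spaces \cite{nvt}. We need the bound, and obtain it by the end-homogeneity method of Erd\H{o}s and Rado \cite{er}. The counting in \S2 is the usual argument for the existence of incompressible strings \cite{lv}.

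\bigskip

\section{Incompressible Numbers}

We measure order of magnitude on the factorial scale. Let $\rho(0) = 0$, and for $a \geq 1$ let $\rho(a)$ be the largest $t$ with $t! \leq a$. If $t \geq 1$, then exactly $t!$ numbers $a$ have $\rho(a) < t$, while $t \cdot t!$ numbers have $\rho(a) = t$.

\bigskip

{\sc Lemma} 2.1: {\em Let $\MM$ be countable and $I \subseteq \omega$. There is an infinite $A \subseteq \omega$ such that$:$
\begin{itemize}
\item[(A1)] if $n \in M$, then all but finitely many $a \in A$ satisfy
$$n \in \Bin(\rho(a)) \Longleftrightarrow n \in I;$$
\item[(A2)] if $h$ is a coded function, then all but finitely many $a \in A$ satisfy
$$\MM \models \forall x\,[h(x) = a \rightarrow \rho(a) \leq \rho(x)].$$
\end{itemize}}

\bigskip

{\it Proof}. List the coded functions as $h_0,h_1,\ldots$. For $s < \omega$, let $t_s$ be the number with $\Bin(t_s) = (I \cap s) \cup \{s\}$, so that $s < t_s < t_{s+1}$. The set
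$$\{h_r(x) : r < s \mbox{ and } \rho(x) < t_s\}$$
has at most $s \cdot t_s! < t_s \cdot t_s!$ elements. Choose $a_s$ outside it with $\rho(a_s) = t_s$, and let $A = \{a_s : s < \omega\}$. The condition in (A2) holds for $h_r$ and $a_s$ when $s > r$. The condition in (A1) holds for $a_s$ when $s > n$, and it holds for every $a_s$ if $n$ is nonstandard, both sides then being false. \qed

\bigskip

\section{A Ramsey Lemma for Trees}

Everything in this section is finite. If $x,y$ are distinct sequences of numbers having the same length, then $\Delta\{x,y\}$ is the first place at which they differ.

\bigskip

{\sc Definition} 3.1: Let $L$ be a finite set of numbers and $w \geq 1$. An $(L,w)$-{\bf tree} is a set of sequences, all of one length, of the following kind. If $L = \varnothing$, it is a singleton. If $\ell = \min(L)$, it is the union of $w$ pairwise disjoint $(L \backslash \{\ell\},w)$-trees, called its {\bf limbs}, such that $\Delta\{x,y\} = \ell$ whenever $x$ and $y$ are in different limbs.

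\bigskip

For example, the set of all functions $x : e \into e$ is an $([0,e),e)$-tree when $e \geq 1$. Three facts about an $(L,w)$-tree $T$ are immediate by induction on $|L|$: it has $w^{|L|}$ elements; $\Delta$ maps $[T]^2$ into $L$; and $T$ includes an $(L',w')$-tree whenever $L' \subseteq L$ and $1 \leq w' \leq w$.

\bigskip

{\sc Lemma} 3.2: {\em A function that takes at most $m$ values on an $(L,mw)$-tree $T$ is constant on some $(L,w)$-tree $S \subseteq T$.}

\bigskip

{\it Proof}. Use induction on $|L|$, the case $L = \varnothing$ being trivial. Each of the $mw$ limbs includes an $(L \backslash \{\min(L)\},w)$-tree on which the function is constant. Some $w$ of these trees carry the same value. Let $S$ be their union. \qed

\bigskip

{\sc Lemma} 3.3: {\em Suppose that $m,v \geq 1$, $|L| = k$, $T$ is an $(L,w)$-tree with $w \geq (2m)^{kv^k}$, and $\psi : [T]^2 \into m$. Then there are an $(L,v)$-tree $S \subseteq T$ and functions $g_x : L \into m$, for $x \in S$, such that for all distinct $x,y \in S$,
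$$\psi\{x,y\} \in \big\{g_x(\Delta\{x,y\}),\ g_y(\Delta\{x,y\})\big\}.$$}

{\it Proof}. Use induction on $k$, the case $k = 0$ being trivial. Let $\ell = \min(L)$, $L' = L \backslash \{\ell\}$, $q = (2m)^{v^{k-1}}$ and $w_j = q^{k-1+v-j}$ for $j \leq v$. We choose $(L,w_j)$-trees $T_j$ with $T \supseteq T_0 \supseteq \cdots \supseteq T_v$. There is such a $T_0$ because $w \geq q^{kv} \geq w_0$.

Given $T_j$, where $j < v$, pick one of its limbs. Since $w_j \geq q^{k-1} = (2m)^{(k-1)v^{k-1}}$, the inductive hypothesis gives an $(L',v)$-tree $S_j$ in that limb and suitable functions $g_x : L' \into m$ for $x \in S_j$. The union of the other limbs includes an $(L,w_j/2)$-tree. On it, the function
$$y \mapsto \langle \psi\{x,y\} : x \in S_j \rangle$$
takes at most $m^{v^{k-1}} \leq q/2$ values. By Lemma~3.2, this function is constant on an $(L,w_j/q)$-tree, which we take as $T_{j+1}$. For $x \in S_j$, let $g_x(\ell)$ be the common value of $\psi\{x,y\}$ for $y \in T_{j+1}$.

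If $i < j < v$, $x \in S_i$ and $y \in S_j$, then $y \in T_{i+1}$, so $\Delta\{x,y\} = \ell$ and $\psi\{x,y\} = g_x(\ell)$. Therefore, $S = \bigcup_{j<v} S_j$ is as required. \qed

\bigskip

Define $E(d) = (2d)^{dv^d}$, where $v = d(2d)^d$.

\bigskip

{\sc Corollary} 3.4: {\em Suppose that $d \geq 1$, $|L| \leq d$ and $T$ is an $(L,w)$-tree with $w \geq E(d)$. For any $f : T \into 2^d$ and $\psi : [T]^2 \into d$, there are an $(L,d)$-tree $S \subseteq T$ and $h : L \into d$ such that $f$ is constant on $S$ and $\psi = h \circ \Delta$ on $[S]^2$.}

\bigskip

{\it Proof}. Apply Lemma~3.3 with $m = d$ and $v = d(2d)^d$. On the resulting $(L,v)$-tree, $x \mapsto \langle f(x),g_x \rangle$ takes at most $(2d)^d$ values. By Lemma~3.2, it is constant on an $(L,d)$-tree $S$. Let $h$ be the common value of $g_x$ for $x \in S$. \qed

\bigskip

These proofs are inductions on finite objects, so they go through in \pa. What matters about $E$ is that every exponentially closed cut is closed under it. Indeed, such a cut is closed under multiplication, and hence under $(a,b) \mapsto a^b \leq 2^{ab}$.

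\bigskip

\section{Proving Theorem~B}

We first build an extension from an arbitrary nonprincipal ultrafilter. The set $I$ will enter only through the choice of that ultrafilter.

\bigskip

{\sc Lemma} 4.1: {\em Let $J$ be an exponentially closed cut of a countable $\MM$, and let $\UU$ be a nonprincipal ultrafilter over $\omega$. There is a minimal cofinal extension $\NN \succ \MM$ satisfying $(1)$ of Theorem~{\rm B} such that for every $c \in N \backslash M$ there is a coloring $\delta$ with these properties$:$
\begin{itemize}
\item[(D1)] for every coloring $\psi$, there are $d \in M \backslash J$ and a coded function $h$ such that $\psi \bmod d = h \circ \delta$ $c$-a.e.$;$
\item[(D2)] if $Z \in \Def(\MM)$ and $Z \cap \omega \in \UU$, then the value of $\delta$ is in $Z$ $c$-a.e.
\end{itemize}}

\bigskip

{\it Proof}. We construct $\MM$-finite sets $T_0 \supseteq T_1 \supseteq \cdots$ such that $T_s$ is, in $\MM$, an $(L_s,w_s)$-tree with $L_s \cap \omega \in \UU$ and $w_s \in M \backslash J$. Start with any $w_0 \in M \backslash J$ and any $([0,w_0),w_0)$-tree $T_0$.

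There are countably many quadruples $(f,\psi,Z,e)$ in which $f$ is a coded function, $\psi$ is a coloring, $Z \in \Def(\MM)$, $Z \cap \omega \in \UU$ and $e \in M \backslash J$. At stage $s$, take the $s$th one. Since $J$ is closed under $E$, overspill gives $d \in M \backslash J$ with $E(d) \leq \min(w_s,e)$. Put
$$L_{s+1} = L_s \cap Z \cap [0,d) \quad \mbox{and} \quad w_{s+1} = d.$$
Then $L_{s+1} \cap \omega \in \UU$, because $\omega \subseteq J$. Apply Corollary~3.4 in $\MM$ to an $(L_{s+1},w_s)$-tree included in $T_s$ and to the functions $f \bmod 2^d$ and $\psi \bmod d$. This gives an $(L_{s+1},d)$-tree $T_{s+1} \subseteq T_s$ and a coded $h$ such that:
\begin{itemize}
\item[(T1)] $f \bmod 2^d$ is constant on $T_{s+1}$;
\item[(T2)] $\psi \bmod d = h \circ \Delta$ on $[T_{s+1}]^2$;
\item[(T3)] $\Delta$ maps $[T_{s+1}]^2$ into $Z$;
\item[(T4)] $|T_{s+1}| \leq d^d \leq E(d) \leq e$.
\end{itemize}

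By compactness, some elementary extension of $\MM$ has an element $c_0$ belonging to every $T_s$. Let $\NN$ be generated by $c_0$ over $\MM$. Each element of $N$ is $f(c_0)$ for some coded $f$ with domain $T_0$, so $\MM$ is cofinal in $\NN$. Each $T_s$ has more than one element. So, for any $a \in M$, (T1) applied to the characteristic function of $\{a\}$ shows that some $T_s$ omits $a$. Hence, $c_0 \notin M$.

\smallskip

{\sf The extension is minimal}. Consider $f(c_0) \in N$. Color $\{x,y\} \in [T_0]^2$ by $0$ if $f(x) = f(y)$ and by $1$ otherwise. By (T2), this coloring agrees with some $h \circ \Delta$ on some $[T_s]^2$. Either $\{i \in M : h(i) = 0\}$ or its complement meets $\omega$ in a member of $\UU$. By (T3), the coloring is therefore constant on some $[T_t]^2$. Thus, $f$ is constant or one-to-one on $T_t$, and accordingly $f(c_0)$ is in $M$ or generates $\NN$ over $\MM$.

\smallskip

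{\sf Condition} (1) {\sf holds}. By (T1), for each $b \in N$ there is $d \in M \backslash J$ with $b \bmod 2^d \in M$. In other words:
\begin{itemize}
\item[($*$)] for each $\NN$-finite $B$, there is $d \in M \backslash J$ such that the code of $B \cap [0,d)$ is in $M$.
\end{itemize}
Taking $B = \{b\}$, we see that each $b \in N \backslash M$ exceeds some $d \in M \backslash J$. Hence, $J \subseteq \gcis(\MM,\NN)$ and $\NN$ does not fill $J$. Taking $B = D \cap [0,w_0)$, where $D \in \Def(\NN)$, we see that $D \cap J \in \cod(\MM/J)$. Thus, $\cod(\NN/J) \subseteq \cod(\MM/J)$, and the reverse inclusion holds by elementarity. Finally, if $e \in M \backslash J$, then (T4) gives $s$ with $|T_s| \leq e$. The position of $c_0$ in the increasing enumeration of $T_s$ is less than $e$, and it is not in $M$ since $c_0$ is not. So, $e \notin \gcis(\MM,\NN)$.

\smallskip

{\sf The coloring $\delta$ exists}. Let $c = f(c_0) \in N \backslash M$. As shown above, $f$ is one-to-one on some $T_t$. Define
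$$\delta\{f(x),f(y)\} = \Delta\{x,y\} \quad \mbox{for } \{x,y\} \in [T_t]^2.$$
For every $s \geq t$, we have $\NN \models c \in f[T_s]$. So, (D2) follows from (T3), and (D1) follows from (T2) applied to the coloring $\{x,y\} \mapsto \psi\{f(x),f(y)\}$ of $[T_t]^2$. \qed

\bigskip

We now give the formula.

\bigskip

{\sc Definition} 4.2: Let $\NN$ be a cofinal extension of $\MM$, and let $c \in N \backslash M$. A coloring $\chi$ is $c$-{\bf sufficient} if for every coloring $\psi$ there are $d \in M \backslash \gcis(\MM,\NN)$ and a coded function $h$ such that $\psi \bmod d = h \circ \chi$ $c$-a.e. It is $c$-{\bf optimal} if it is $c$-sufficient and, for every $c$-sufficient $\chi'$, we have $\rho \circ \chi \leq \rho \circ \chi'$ $c$-a.e. Let $\varphi(x)$ say:
\begin{quote}
$x \in M$, and there are $c \notin M$ and a $c$-optimal coloring $\chi$ such that $x \in \Bin(\rho \circ \chi)$ $c$-a.e.
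\end{quote}

\bigskip

Since $\gcis(\MM,\NN)$ is defined by $\forall y \leq x\,[y \in M]$, this is one parameter-free ${\mathcal L}^*$-formula, independent of $\MM$, $J$ and $I$.

\bigskip

{\it Proof of Theorem}~B. Given $\MM$, $J$ and $I$, take $A$ from Lemma~2.1. Let $\UU$ be a nonprincipal ultrafilter over $\omega$ with $A \in \UU$, and take $\NN$ from Lemma~4.1. Only (2) remains to be checked.

Consider any $c \in N \backslash M$, and let $\delta$ be as in Lemma~4.1. By (D2), an $\MM$-definable property that holds of all but finitely many $a \in A$ holds $c$-a.e.\ of the value of $\delta$.

We claim that $\delta$ is $c$-optimal. It is $c$-sufficient by (D1). If $\chi$ is also $c$-sufficient, then $\delta \bmod d = h \circ \chi$ $c$-a.e.\ for some nonstandard $d \in M$ and coded $h$. Since $A \subseteq [0,d)$, we have $\delta < d$ $c$-a.e., and so $\delta = h \circ \chi$ $c$-a.e. Now (A2) gives $\rho \circ \delta \leq \rho \circ \chi$ $c$-a.e., which proves the claim. It follows that every $c$-optimal $\chi$ satisfies $\rho \circ \chi = \rho \circ \delta$ $c$-a.e.

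Let $n \in M$. If $n \in I$, then (A1) gives $n \in \Bin(\rho \circ \delta)$ $c$-a.e., so $c$ and $\delta$ witness $\varphi(n)$. If $n \notin I$, then (A1) gives $n \notin \Bin(\rho \circ \delta)$ $c$-a.e., so no $c$-optimal $\chi$ witnesses $\varphi(n)$. As $c$ was arbitrary, $\varphi(n)$ fails. Thus, $\varphi(x)$ defines $I$ in $(\NN,M)$. \qed

\bigskip

\end{document}
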